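\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\BC}{\mathbb C}\newcommand{\BR}{\mathbb R}\newcommand{\BZ}{\mathbb Z}
\newcommand{\BL}{\mathbb L}\newcommand{\BU}{\mathbb U}\newcommand{\BD}{\mathbb D}
\newcommand{\BA}{\mathbb A}
\newcommand{\fC}{\mathfrak C}\newcommand{\fT}{\mathfrak T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ul}{\boldsymbol\lambda}\newcommand{\ur}{\boldsymbol\rho}
\newcommand{\ud}{\boldsymbol\delta}\newcommand{\us}{\boldsymbol\varsigma}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\stirl}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Error Bounds Uniform in the Rank]{Bessel Functions of High Rank:\\ Error Bounds Uniform in the Rank}
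\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the remainder in the large-argument expansion of the fundamental Bessel functions for $\GL_n(\BR)$, with a constant independent of the rank, the index and the number of terms. The error and the range of validity are governed by one explicit function of the power sums of the index, which is shown to have the right order of magnitude for every individual index. For tempered indices, and for Hermitian indices with real parts at most $\frac14$, the bound holds on a whole half-plane with an asymptotically optimal constant.
\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

\subsection{Background}

The integral kernel in the Vorono\"\i\ summation formula for $\GL_n$ of Miller and Schmid \cite{MS} is a finite combination of \emph{fundamental Bessel functions}. Their analytic theory was developed by Qi \cite{Qi1,Qi2}. The subject of this article is his main theorem, the error bound in their asymptotic expansion.

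\subsubsection{Bessel functions and their expansions}

Let $n\ge2$, and let the \emph{index} $\ul$ lie in $\BL^{n-1}=\{\ul\in\BC^n:\sum_l\lambda_l=0\}$. For $z>0$ and $\sigma>\max\Re\lambda_l$, define $K$ and $F$ by
\begin{equation}\label{eq:K}
K(z)=\frac1{2\pi i}\int_{(\sigma)}\prod_{l=1}^n\Gamma(s-\lambda_l)\,z^{-ns}\,ds
=\frac1{\sqrt n}\Big(\frac{2\pi}z\Big)^{\frac{n-1}2}e^{-nz}F(z).
\end{equation}
The recurrence of the Gamma function gives the Bessel equation
\begin{equation}\label{eq:ODE}
\prod_{l=1}^n\Big(-\frac zn\frac d{dz}-\lambda_l\Big)K=z^nK,
\end{equation}
so both functions continue to the universal cover $\BU$ of $\BC\smallsetminus\{0\}$. By \cite[\S\S2.1, 7.3, 8]{Qi1}, the $H$-Bessel functions and the Bessel functions of the second kind, with $\xi^{2n}=1$, are
\[
H^\pm(z;\ul)=K(e^{\mp\pi i/2}z),\qquad J(z;\ul;\xi)=e^{in\xi z}z^{-\frac{n-1}2}F(-i\xi z).
\]
There are symmetric polynomials $B_m=B_m(\ul)$, with $B_0=1$, such that $F(z)\sim\sum B_m(-z)^{-m}$ as $z\to\infty$. We put
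\[
R_M(z)=F(z)-\sum_{m=0}^{M-1}B_m(-z)^{-m}.
\]
Thus, with $B_m(\ul;\xi)=(i\xi)^{-m}B_m$,
\[
J(z;\ul;\xi)=e^{in\xi z}z^{-\frac{n-1}2}\bigg(\sum_{m=0}^{M-1}B_m(\ul;\xi)z^{-m}+R_M(-i\xi z)\bigg).
\]

\subsubsection{Known error bounds}

Since $K$ is a Meijer $G$-function, the expansion for fixed $n$ and $\ul$ is classical \cite{Barnes,Meijer,Braaksma}. Put $\fC=1+\max|\lambda_l|$. Qi's theorem (\cite[\S7.4]{Qi1}, see also \cite{Qi2}) states that
\begin{equation}\label{eq:Qi}
R_M(z)\ll_{M,\vartheta,n}\frac{\fC^{2M}}{|z|^{M}}\quad\text{if}\quad|\arg z|<\pi+\frac\pi n-\vartheta,\quad |z|\gg_{M,\vartheta,n}\fC^2 .
\end{equation}
It is proved by successive approximation, and the dependence of the two constants on $M$, $\vartheta$ and $n$ is left unspecified.

In rank two much more is known. There are explicit bounds in terms of the first omitted term, which need no lower bound on $|z|$; see Olver \cite[Chapter 7]{Olver} and Nemes \cite{Nemes}. For a growing number of gamma factors, Friedman and Skoruppa \cite{FS} estimated certain integrals of the type \eqref{eq:K} on the positive axis by the saddle point method. We know of no earlier bound for $R_M$ with the correct dependence on the rank.

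\subsection{Outline of article}

The letters $C$ and $c$, possibly with numerical subscripts, denote positive \emph{absolute} constants, and those without subscripts may change from line to line. Implied constants are also absolute unless a dependence is displayed.

\subsubsection{The uniform error bound}

Let $\rho_l=(n+1-2l)/2n$. For the index $\ur$ one has $F\equiv1$; this is the prototypical example of \cite[\S2.4]{Qi1}. We measure the deviation of $\ul$ from $\ur$ by
\[
q_k=\sum_{l=1}^n\big(\lambda_l^k-\rho_l^k\big),\qquad
\fT_M=M+\max_{2\le k\le n}\Big(\frac{|q_k|}M\Big)^{\frac1{k-1}}.
\]
Our main result, Theorem \ref{thm:main}, is that for all $n$, $\ul$, $M\ge1$ and $0<\vartheta\le\frac12\pi$,
\begin{equation}\label{eq:intro}
|R_M(z)|\le\Big(\frac{C\fT_M}{|z|}\Big)^M\quad\text{if}\quad|\arg z|\le\pi+\frac\pi n-\vartheta,\quad |z|\ge C\,\frac{\log(2\pi/\vartheta)}{\vartheta}\,\fT_M .
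\end{equation}
Write $\|\ul\|^2=\sum|\lambda_l|^2$. From $|q_k|\le(n+\|\ul\|^2)^{k/2}$ we get
\begin{equation}\label{eq:Tupper}
\fT_M\le2M+(n+\|\ul\|^2)/M ,
\end{equation}
so \eqref{eq:intro} contains \eqref{eq:Qi}. It can be stronger by a power of $\fC$ even in fixed rank. For instance, if $\prod(v-\lambda_l)=\prod(v-\rho_l)-a^n$, then $\fT_1\asymp\fC^{n/(n-1)}$.

The proof, in \S\S\ref{sec:prelim} and \ref{sec:error}, starts by dividing the gamma factor by that of $\ur$. This is the usual first step when Stirling's formula is applied (\cite{Braaksma}, \cite[Appendix A]{Qi1}). We then write the quotient as a Laplace transform, as in the theory of factorial series (\cite{Norlund}, \cite{KP}). The uniformity comes from estimating this transform by means of an infinite product and the Schwarz lemma, with no use of Stirling's formula.

\subsubsection{Hermitian indices}

Let $\BA_n$ be the set of $\ul\in\BL^{n-1}$ such that $-\overline{\ul}$ is a permutation of $\ul$ and $|\Re\lambda_l|\le\frac14$ for all $l$. It contains the tempered, that is, purely imaginary, indices. On $\BA_n$ the coefficient $b=B_1(\ul)$ is nonnegative, and $1+b\asymp n+\|\ul\|^2$. In \S\ref{sec:herm} we remove the condition on $|z|$ for these indices. For \emph{all} $z$ with $|\arg z|\le\frac12\pi$ and all $M\ge1$,
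\begin{equation}\label{eq:intro2}
|F(z)|\le C,\qquad |R_M(z)|\le\frac{(\sqrt b+CM)^{2M}}{M!\,|z|^M}.
\end{equation}
This half-plane corresponds to $H^\pm(z;\ul)$ on $0\le\pm\arg z\le\pi$, so the oscillatory case is included. By the first bound, $|H^\pm(x;\ul)|\le Cn^{-1/2}(2\pi/x)^{(n-1)/2}$ for every $x>0$. The first bound becomes false if $\frac14$ is replaced by any larger number. By the second bound, for fixed $M$, the remainder is at most $1+o(1)$ times the first omitted term as $n+\|\ul\|\to\infty$, uniformly in $z$. For $n\ge3$ the $o(1)$ cannot be deleted.

\subsubsection{Optimality}

Let $X_M$ be the least number $X\ge M$ such that
\begin{equation}\label{eq:X}
|R_M(z)|\le(X/|z|)^M\quad\text{whenever}\quad|\arg z|\le\tfrac12\pi,\ |z|\ge X .
\end{equation}
By \eqref{eq:intro}, $X_M\ll\fT_M$. In \S\ref{sec:opt} we prove the converse. For every index,
\[
X_M\asymp_n\fT_M\ \text{ for each }M,\qquad \max_{M\le n}X_M\asymp\max_{M\le n}\fT_M .
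\]
On $\BA_n$ the constants in the first relation are absolute as well.

\section{Preliminaries on the gamma factor}\label{sec:prelim}

In \S\S\ref{sec:prelim} and \ref{sec:error} we fix $n$, $\ul$ and $M\ge1$, and we write
\[
T=\fT_M,\qquad L=320T,\qquad\kappa=\frac{n-1}{2n}.
\]
Note that $T\ge M\ge1$.

\subsection{The quotient by the prototypical gamma factor}

Define
\[
Q(v)=\prod_{l=1}^n\frac{v-\lambda_l}{v-\rho_l},\qquad
G(s)=\prod_{l=1}^n\frac{\Gamma(s+\kappa-\lambda_l)}{\Gamma(s+\kappa-\rho_l)}.
\]
Since $\kappa-\rho_l=(l-1)/n$, the denominator of $G$ equals $(2\pi)^{\frac{n-1}2}n^{\frac12-ns}\Gamma(ns)$ by Gauss's multiplication formula. Replacing $s$ by $s+\kappa$ in \eqref{eq:K}, we obtain, for $x>0$ and large $\sigma$,
\begin{equation}\label{eq:FG}
F(x)=\frac{ne^{nx}}{2\pi i}\int_{(\sigma)}G(s)\Gamma(ns)(nx)^{-ns}\,ds .
\end{equation}

\begin{lem}\label{lem:Q}
We have $|\lambda_l|<8T$ for all $l$, and $|\log Q(v)|\le32MT/|v|^2$ for $|v|\ge8T$.
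\end{lem}

\begin{proof}
Put $p_{\ul}(u)=\prod(1-\lambda_lu)$ and $g(u)=-\sum_{k=2}^nq_ku^k/k$. Then $p_{\ul}\equiv p_{\ur}e^g$ modulo $u^{n+1}$. Hence $p_{\ul}-p_{\ur}$ is the Taylor polynomial of degree $n$ of $f=p_{\ur}(e^g-1)$. On the disc $|u|\le1/(2T)$,
\[
|g|\le\frac M{4T},\qquad|e^g-1|\le\frac M{2T},\qquad\Big(\frac34\Big)^n\le|p_{\ur}|\le\Big(\frac54\Big)^n .
\]
By Cauchy's estimate, $f$ differs from its Taylor polynomial by at most $(5/8)^nM/(2T)$ on $|u|\le1/(4T)$. Therefore $|p_{\ul}/p_{\ur}-1|\le M/T$ on this smaller disc. As $p_{\ul}/p_{\ur}-1$ vanishes to order at least two at $0$, the Schwarz lemma gives $|Q(v)-1|\le16MT/|v|^2$ for $|v|\ge4T$. This is at most $\frac14$ for $|v|\ge8T$, and both assertions follow.
\end{proof}

Let $\BD$ be the set of points at distance at least $L$ from $(-\infty,0]$. By Euler's limit formula for $\Gamma$ and the relation $\sum\lambda_l=\sum\rho_l$,
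\[
G(s)=\prod_{j\ge0}Q(s+\kappa+j)^{-1},\qquad s\in\BD .
\]
We define a companion function by
\[
G^*(s)=\prod_{j\ge1}Q(s+\kappa-j),\qquad s\in-\BD .
\]

\begin{lem}\label{lem:G}
The functions $G$ and $G^*$ are holomorphic and bounded by $e^{M/2}$ on $\BD$ and $-\BD$ respectively. For $|\Im s|\ge L$,
\[
|G(s)-G^*(s)|\le e^{M-2\pi(|\Im s|-L)} .
\]
\end{lem}

\begin{proof}
For real $y$ we have $\sum_{j\in\BZ}\max(L,|y+j|)^{-2}\le5/L$, and $32MT\cdot5/L=M/2$. So Lemma \ref{lem:Q} bounds the logarithm of each product by $M/2$. The same holds on $|\Im s|\ge L$ for
\[
G(s)/G^*(s)=\prod_{j\in\BZ}Q(s+\kappa+j)^{-1}.
\]
This function has period $1$ and tends to $1$ as $\Im s\to\pm\infty$. The Schwarz lemma in the variable $e^{\pm2\pi is}$ gives $|G/G^*-1|\le e^{M/2-2\pi(|\Im s|-L)}$.
\end{proof}

\subsection{A Laplace integral representation}

Orient $\partial\BD$ from $-\infty-iL$ to $-\infty+iL$. It consists of two horizontal rays and the right half $\mathcal C_+$ of the circle $|s|=L$. For $\Re\tau>0$ define
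\[
\chi(\tau)=\frac1{2\pi i}\int_{\partial\BD}G(s)e^{s\tau}\frac{ds}s .
\]

\begin{lem}\label{lem:chi}
Put $d(\tau)=\max\{\Re\tau,\,2\pi-|\Im\tau|\}$. Then $\chi$ extends holomorphically to the region $d(\tau)>0$, where
\[
|\chi(\tau)|\le e^{M+L|\tau|}\big(1+1/d(\tau)\big).
\]
\end{lem}

\begin{proof}
Estimating the integral trivially gives the bound with $\Re\tau$ in place of $d(\tau)$.

Now let $\tau>0$, and write $G=G^*+(G-G^*)$ on the horizontal rays. Since $G^*$ is holomorphic and bounded for $\Re s\le0$, $|s|\ge L$, in its integral the two rays may be replaced by the left half $\mathcal C_-$ of the circle. In the integral of $G-G^*$ we turn both rays to the vertical position, which Lemma \ref{lem:G} permits. Thus
\[
2\pi i\,\chi(\tau)=\int_{\mathcal C_+}Ge^{s\tau}\frac{ds}s+\int_{\mathcal C_-}G^*e^{s\tau}\frac{ds}s
+\bigg(\int_{iL}^{i\infty}+\int_{-i\infty}^{-iL}\bigg)(G-G^*)e^{s\tau}\frac{ds}s .
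\]
By Lemma \ref{lem:G}, the right side is holomorphic for $|\Im\tau|<2\pi$, and it gives the bound with $2\pi-|\Im\tau|$ in place of $d(\tau)$.
\end{proof}

\begin{prop}\label{prop:Laplace}
Let $\tau(t)=n\log(1+t/n)$, with the principal logarithm, and let $\phi(t)=\chi(\tau(t))$. Then $\phi$ does not depend on $M$, and
\[
F(x)=x\int_0^\infty e^{-xt}\phi(t)\,dt,\qquad x>0 .
\]
\end{prop}

\begin{proof}
For $\Re s>L$, the theorems of Fubini and Cauchy give
\begin{equation}\label{eq:GLaplace}
\int_0^\infty e^{-s\tau}\chi(\tau)\,d\tau=\frac1{2\pi i}\int_{\partial\BD}\frac{G(w)\,dw}{w(s-w)}=\frac{G(s)}s .
\end{equation}
In particular $\chi$ is determined by $G$. Insert \eqref{eq:GLaplace} into \eqref{eq:FG}, with $\sigma>L$. The double integral converges absolutely, and $\frac1{2\pi i}\int_{(\sigma)}\Gamma(ns+1)y^{-ns}ds=ye^{-y}/n$. Hence
\[
F(x)=x\int_0^\infty\chi(\tau)\exp\big(-nx(e^{\tau/n}-1)\big)e^{\tau/n}\,d\tau ,
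\]
and we substitute $t=n(e^{\tau/n}-1)$.
\end{proof}

\section{Uniform error analysis}\label{sec:error}

\subsection{Preparations}

For $0<\vartheta\le\frac12\pi$ put
\[
\ell=\log\frac{2\pi}\vartheta>1,\qquad\eta=\frac\pi n-\frac\vartheta2,\qquad\varphi_0=\frac\pi2+\eta .
\]
Then $-\frac14\pi<\eta<\frac12\pi$ and $\varphi_0\le\pi-\frac12\vartheta$.

\begin{lem}\label{lem:phi}
The function $\phi$ is holomorphic on the union of the disc $|t|\le1$ and the sector $|\arg t|\le\varphi_0$. On this union,
\[
|\phi(t)|\le2e^{M+2L|t|}\ \text{ if }|t|\le1,\qquad|\phi(t)|\le e^{C_1\ell T|t|}\ \text{ if }|t|\ge1 .
\]
\end{lem}

\begin{proof}
If $|t|\le n/2$, then $|\tau(t)|\le2|t|$. So $d(\tau(t))>1$ on the unit disc, and the assertions there follow from Lemma \ref{lem:chi}. On the sector it suffices to prove
\[
d(\tau(t))\ge\vartheta/3,\qquad\tau(t)\ll\ell|t| .
\]
By symmetry we assume $0\le\arg t\le\varphi_0$. Write $1+t/n=re^{i\alpha}$ with $0\le\alpha\le\varphi_0$, so that $\tau(t)=n\log r+in\alpha$. We have $\sin\frac12\vartheta\le r\le1+|t|/n$, which gives the second estimate for $|t|>n/2$.

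The first estimate is clear if $n\alpha\le2\pi-\vartheta$. Otherwise $\frac14\vartheta\le\frac12\alpha-\eta<\frac12\pi$. Since $\Re(te^{-i\eta})\ge0$, we have $r\cos(\alpha-\eta)\ge\cos\eta>0$. Therefore
\[
\log r\ge1-\frac1r\ge\frac{2\sin\frac\alpha2\,\sin(\frac\alpha2-\eta)}{\cos\eta}\ge\frac{\alpha\vartheta}{\pi^2}.
\]
As $n\alpha>\frac32\pi$, this gives $\Re\tau(t)\ge\vartheta/3$.
\end{proof}

\subsection{Estimates for the Laplace integral}

Let $\omega=\arg z$, and suppose that
\begin{equation}\label{eq:range}
|\omega|\le\pi+\frac\pi n-\vartheta,\qquad|z|\ge C_2\ell T/\vartheta ,
\end{equation}
with $C_2$ sufficiently large. Let $\varphi$ be the point of $[-\varphi_0,\varphi_0]$ nearest to $-\omega$. Then $|\omega+\varphi|\le\frac12(\pi-\vartheta)$, so $\cos(\omega+\varphi)\ge\vartheta/\pi$. By Lemma \ref{lem:phi}, we may continue the formula of Proposition \ref{prop:Laplace} from $|z|$ to $z$ by rotating the ray of integration:
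\[
F(z)=z\int_0^{\infty e^{i\varphi}}e^{-zt}\phi(t)\,dt .
\]
We replace the part of the ray inside the unit disc by the segment $[0,e^{-i\omega}]$, followed by the short arc from $e^{-i\omega}$ to $e^{i\varphi}$.

\smallskip
\emph{Step} 1. \emph{The arc and the rest of the ray.} Here $\Re(zt)\ge\vartheta|z||t|/\pi$ and $|\phi(t)|\le e^{\vartheta|z||t|/2\pi}$. The contribution to $F(z)$ is therefore at most $3|z|e^{-\vartheta|z|/2\pi}$. Put $v=|z|/T$. For large $C_2$, the condition $v\ge C_2\ell/\vartheta$ implies $\vartheta v\ge8\pi\log v$. So the contribution is at most
\[
3Tv\cdot v^{-4T}\le v^{-T}\le(T/|z|)^M .
\]

\emph{Step} 2. \emph{The segment.} Let $\phi_M$ be the Taylor polynomial of $\phi$ of degree $M-1$, and let $r=M/L$. Since $|\phi|\le2e^{3M}$ on $|t|\le r$,
\begin{equation}\label{eq:Cauchy}
|\phi^{(m)}(0)|\le2e^{3M}m!\,r^{-m}.
\end{equation}
Hence $|\phi-\phi_M|\le4e^{3M}(|t|/r)^M$ for $|t|\le r/2$, and $|\phi_M|\le4e^{3M}(2|t|/r)^M$ for $|t|\ge r/2$. Together with Lemma \ref{lem:phi}, this shows that for all $t$
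\[
\big|\mathbf 1_{|t|\le1}\,\phi(t)-\phi_M(t)\big|\le6e^{3M}(2|t|/r)^Me^{2L|t|}.
\]
Integrate against $ze^{-zt}$ along the whole ray $\arg t=-\omega$, and use $|z|\ge4L$. We find that the contribution of the segment differs from $\sum_{m<M}\phi^{(m)}(0)z^{-m}$ by at most
\[
6e^{3M}\Big(\frac{2L}M\Big)^M\frac{M!\,|z|}{(|z|/2)^{M+1}}\le12e^{3M}\Big(\frac{4L}{|z|}\Big)^M .
\]

\subsection{Conclusion}

The two steps apply for every $M$. By the uniqueness of asymptotic expansions, $\phi^{(m)}(0)=(-1)^mB_m$. We have therefore proved the following theorem, in which \eqref{eq:Bm} comes from \eqref{eq:Cauchy}.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge2$, $\ul\in\BL^{n-1}$, $M\ge1$ and $0<\vartheta\le\frac12\pi$. Then
\[
|R_M(z)|\le(C\fT_M/|z|)^M
\]
for all $z\in\BU$ with $|\arg z|\le\pi+\pi/n-\vartheta$ and $|z|\ge C\vartheta^{-1}\log(2\pi/\vartheta)\,\fT_M$. Moreover,
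\begin{equation}\label{eq:Bm}
|B_m|\le2e^{3M}(320\,\fT_M)^m,\qquad0\le m\le M .
\end{equation}
\end{thm}

\begin{rem}
Neither the term $M$ in $\fT_M$ nor the logarithm in the range can be dropped. Take $n=2$ and $\ul=\boldsymbol 0$, so that $K(z)=2K_0(2z)$. Then $B_M=(\frac12)_M^2/(4^MM!)\ge(cM)^M$. Furthermore, \cite[3.71 (18)]{Watson} gives
\[
F(z)=F(e^{-2\pi i}z)+2ie^{4z}F(e^{-\pi i}z).
\]
On $\arg z=\frac32\pi-\vartheta$ we thus have $|R_1(z)|\ge2e^{-4\vartheta|z|}-O(1/|z|)$. At $|z|=\log(1/\vartheta)/(8\vartheta)$, this is not $O(1/|z|)$ as $\vartheta\to0$.
\end{rem}

\subsection{The coefficients}

Let $\mathcal B_k$ denote the Bernoulli polynomials. Stirling's series shows that, as $s\to+\infty$,
\begin{equation}\label{eq:gh}
G(s)\sim\exp\sum_{k\ge1}g_k(-s)^{-k}=\sum_{j\ge0}h_j(-s)^{-j},
\end{equation}
where the formal identity defines the $h_j$, and
\begin{equation}\label{eq:gk}
g_k=\frac1{k(k+1)}\sum_{l=1}^n\big(\mathcal B_{k+1}(\kappa-\rho_l)-\mathcal B_{k+1}(\kappa-\lambda_l)\big).
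\end{equation}
By \eqref{eq:GLaplace} and Watson's lemma, $\chi^{(j)}(0)=(-1)^jh_j$. Expanding the powers of $\log(1+t/n)$ in $\phi(t)=\chi(\tau(t))$, we obtain
\begin{equation}\label{eq:Stirling}
B_m=\sum_{j=0}^m\stirl mj n^{j-m}h_j ,
\end{equation}
where $\stirl mj$ is the number of permutations of $m$ points with $j$ cycles. Formulae of this kind are known for factorial series; compare \cite{KP}. In particular,
\begin{equation}\label{eq:B12}
B_1=g_1=-\frac{q_2}2,\qquad B_2=\frac{B_1^2}2+\frac{B_1}{2n}+\frac{q_3}6 .
\end{equation}

\subsection{The Bessel kernel}

Let $\ud\in(\BZ/2\BZ)^n$ and $e(x)=e^{2\pi ix}$. For $\us\in\{\pm1\}^n$ let $S(\us)=\{l:\varsigma_l=-1\}$. By \cite[\S\S2.1, 7.2]{Qi1}, the kernel of the Vorono\"\i\ formula is given, for $x>0$ and $\epsilon=\pm1$, by
\[
J_{(\ul,\ud)}(\epsilon x^n)=\sum_{\prod\varsigma_l=\epsilon}\Big(\prod_l\varsigma_l^{\delta_l}\Big)\,e\Big(\frac12\sum_{l\in S(\us)}\lambda_l\Big)H^+\big(2\pi xe^{\pi i|S(\us)|/n};\ul\big).
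\]
Although there are $2^{n-1}$ terms, only $\log n$ has to be added to the threshold.

\begin{cor}
For $x\ge C(\fT_M+\log n)$ we have
\[
\sqrt n\,x^{\frac{n-1}2}J_{(\ul,\ud)}(\epsilon x^n)=\sum_{\substack{\varsigma=\pm1\\ \varsigma^n=\epsilon}}\varsigma^{\sum\delta_l}\,e\Big(\varsigma\Big(nx+\frac{n-1}8\Big)\Big)\sum_{m=0}^{M-1}\frac{B_m}{(2\pi i\varsigma x)^m}+E ,
\]
where $|E|\le(C\fT_M/x)^M$.
\end{cor}

\begin{proof}
The constant vectors $\us$ give the main term, by Theorem \ref{thm:main}. For any other $\us$, put $k=\min\{|S(\us)|,n-|S(\us)|\}$. We have $n\sin(\pi k/n)\ge2k$. By Lemma \ref{lem:Q} and $\sum\lambda_l=0$, the factor $e(\frac12\sum_{l\in S(\us)}\lambda_l)$ has modulus at most $e^{8\pi kT}$. By Theorem \ref{thm:main}, $|F(z)|\le5e^{3T}$ for $|z|=2\pi x$ and $|\arg z|\le\frac12\pi$. These vectors therefore contribute at most
\[
10e^{3T}\sum_{k\ge1}\big(ne^{8\pi T-4\pi x}\big)^k\le e^{-x}\le(M/x)^M .\qedhere
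\]
\end{proof}

\section{$H$-Bessel functions of Hermitian index}\label{sec:herm}

Write $\lambda_l=\beta_l+i\mu_l$. For $\ul\in\BA_n$ the number $\sum\lambda_l^2$ is real, and \eqref{eq:B12} gives
\[
b=B_1=\frac12\Big(\frac{n^2-1}{12n}-\sum\beta_l^2+\sum\mu_l^2\Big)\ge\frac{n^2-4}{96n}+\frac12\sum\mu_l^2 .
\]
In view of \eqref{eq:Tupper}, it follows that
\begin{equation}\label{eq:b}
1+b\asymp n+\|\ul\|^2,\qquad\fT_M\asymp M+b/M .
\end{equation}

\subsection{A bound independent of the rank}

Suppose for the moment only that $-\overline{\ul}$ is a permutation of $\ul$ and that all $|\beta_l|<\frac12$. Taking $\sigma=\frac12$ in \eqref{eq:K}, we find for $z=xe^{i\omega}$ with $|\omega|<\frac12\pi$ that
\begin{equation}\label{eq:Fourier}
e^{-nz}F(z)=\sqrt{\frac n{2\pi z}}\int_{-\infty}^\infty\Phi_{\ul}(t)\,e^{-n(\frac\pi2-\omega)t}x^{-int}\,dt ,
\end{equation}
where
\[
\Phi_{\ul}(t)=(2\pi)^{-n/2}e^{\pi nt/2}\prod_{l=1}^n\Gamma(\tfrac12+it-\lambda_l).
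\]
The symmetry of $\ul$ and the reflection formula give
\begin{equation}\label{eq:amp}
|\Phi_{\ul}(t)|^2=\prod_{l=1}^n\big|1+e^{-2\pi i\beta_l}e^{2\pi(\mu_l-t)}\big|^{-1}.
\end{equation}

\begin{thm}\label{thm:bounded}
{\rm(1).} There is an absolute constant $C_0$ such that $|F(z)|\le C_0$ for all $n\ge2$, $\ul\in\BA_n$ and $|\arg z|\le\frac12\pi$.

{\rm(2).} Fix $\frac14<\beta<\frac12$, let $n$ be even, and let $\ul=(\beta,-\beta,\dots,\beta,-\beta)$. Then the supremum of $|F|$ on $|\arg z|\le\frac12\pi$ grows at least exponentially with $n$.
\end{thm}

\begin{proof}
(1). In the half-plane, $F$ tends to $1$ at infinity. It grows at most like a power of $1/|z|$ at $0$, which is a regular singular point of \eqref{eq:ODE}. By the Phragm\'en--Lindel\"of principle it suffices to bound $F(\pm ix)$ for $x>0$. Since $\BA_n$ is stable under complex conjugation, we need only treat $F(ix)$.

If $n=2$, we use Sonine's classical argument. The function $w(x)=e^{-2ix}F(ix)$ satisfies $w''+qw=0$, where $q=4+4b/x^2$ is nonincreasing. For $u=\Re(e^{i\alpha}w)$ with $\alpha$ real, $u^2+u'^2/q$ is nondecreasing and tends to $1$. Hence $|F(ix)|\le1$.

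Now let $n\ge3$, and put
\[
t_1=1+\max\mu_l,\qquad N(t)=\#\{l:\mu_l>t-1\}.
\]

\emph{Step} 1. \emph{Amplitude and phase.} Write $\Phi_{\ul}(t)x^{-int}=a(t)e^{i\Psi(t)}$, with $a>0$ and $\Psi$ real and smooth. Since $\cos2\pi\beta_l\ge0$, \eqref{eq:amp} shows that $a$ is increasing and that $a(t)\le\prod_l(1+e^{4\pi(\mu_l-t)})^{-1/4}\le1$. The product is at most $e^{-cN(t)}$ and also at most $e^{\pi(t+1-t_1)}$. Taking the geometric mean,
\begin{equation}\label{eq:a}
a(t)\ll e^{-cN(t)-(t_1-t)},\qquad t\le t_1 .
\end{equation}

Let $p_l(u)=\Re(\Gamma'/\Gamma)(\sigma_l+iu)$, where $\sigma_l=\frac12-\beta_l\in[\frac14,\frac34]$. Then $\Psi'(t)=\sum_lp_l(t-\mu_l)-n\log x$, and
\[
p_l(u)=\log(1+|u|)+O(1),\qquad p_l'(u)=\sum_{j\ge0}\frac{2u(\sigma_l+j)}{((\sigma_l+j)^2+u^2)^2}.
\]
The series is $O(1)$. For $u\ge1$, its terms with $j\le u$ show that $p_l'(u)\gg1/u\gg e^{-p_l(u)}$. Hence $p_l'(u)\ge c_3e^{-p_l(u)}-C_3\mathbf 1_{u<1}$ for all real $u$. We sum over $l$ and apply the inequality of arithmetic and geometric means:
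\begin{equation}\label{eq:convex}
\Psi''(t)\ge\frac{c_3n}x\,e^{-\Psi'(t)/n}-C_3N(t),\qquad\Psi''(t)\ll n .
\end{equation}

\emph{Step} 2. \emph{The range $x\ge1/n$.} Let $\nu=c_3n/(2eC_3x)$ and
\[
t_0=\inf\{t:N(t)\le\nu\}\in[-\infty,t_1].
\]
By \eqref{eq:convex}, if $t>t_0$ and $\Psi'(t)\le n$, then $\Psi''(t)\gg n/x$. So to the right of $t_0$ the function $\Psi'$ can cross the level $n$ only upwards. Since $\Psi'(t)\to\infty$ as $|t|\to\infty$, there is $t_2\in[t_0,\infty)$ such that $\Psi'<n$ on $(t_0,t_2)$ and $\Psi'\ge n$ on $(t_2,\infty)$. The first of these intervals is bounded or empty. We split $\int ae^{i\Psi}dt$ into three parts.

On $(-\infty,t_0)$, \eqref{eq:a} gives the bound $O(e^{-c\nu})=O(\sqrt{x/n})$.

On $(t_0,t_2)$ we use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}: if $\Psi''\ge\Delta>0$ on an interval, and $a$ is monotone with values in $[0,1]$, then the integral over that interval is $O(\Delta^{-1/2})$. This again gives $O(\sqrt{x/n})$.

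On $(t_2,\infty)$, one partial integration shows that the improper integral converges and is at most
\[
\frac1n+\int_{t_2}^\infty\frac{a'}{\Psi'}\,dt+\int_{t_2}^\infty\frac{a|\Psi''|}{\Psi'^2}\,dt\ll\frac1n .
\]
For the last integral we used \eqref{eq:a} and $\Psi''\ll n$ where $t\le t_1$, and $\Psi''>0$ where $t\ge t_1$.

By Abel's theorem we may let $\omega\to\frac12\pi$ in \eqref{eq:Fourier}. We get $F(ix)\ll1+(nx)^{-1/2}\ll1$.

\emph{Step} 3. \emph{The range $x<1/n$.} The symmetry of $\ul$ gives $\prod_l(1+|t-\mu_l|)^{\beta_l}=1$. Applying Stirling's formula to each factor, we therefore obtain
\[
e^{\pi nt/2}\prod_l|\Gamma(\sigma+it-\lambda_l)|\le C^n\min\{1,e^{\pi(t-t_1)}\}
\]
if $\sigma=\frac13$, and also if $-\frac23\le\sigma\le\frac13$ and $t\ge t_1$. Since $|\Gamma(s-1)|\le|\Gamma(s)|$ for $\Im s\ge1$, the bound holds on the whole quadrant $\sigma\le\frac13$, $t\ge t_1$.

We may thus take the contour in \eqref{eq:K} to run from $\frac13-i\infty$ to $\frac13+it_1$ and then horizontally to the left, and let $\arg z\to\frac12\pi$. This yields $|K(ix)|\le C^nx^{-n/3}$. Hence
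\[
|F(ix)|\le C^nx^{(n-3)/6}\le C^nn^{-(n-3)/6}\ll1 .
\]

(2). Denote the supremum by $S$, so that $S\ge1$. Subtract from \eqref{eq:Fourier} the same formula for $\ur$. Plancherel's theorem gives
\[
\int_{-\infty}^\infty|\Phi_{\ul}-\Phi_{\ur}|^2e^{-n(\pi-2\omega)t}\,dt\le\int_0^\infty|F(xe^{i\omega})-1|^2\,dx\ll nS^2 .
\]
In the last step we used Theorem \ref{thm:main} with $M=1$ for $x\ge Cn$, noting that $\fT_1\ll n$. By \eqref{eq:amp},
\[
|\Phi_{\ur}(t)|=(1+e^{-2\pi nt})^{-1/2}\le1,\qquad|\Phi_{\ul}(t)|=|1+e^{2\pi i\beta}e^{-2\pi t}|^{-n/2}.
\]
As $\cos2\pi\beta<0$, the latter is exponentially large in $n$ on a fixed interval of $t$. It remains to let $\omega\to\frac12\pi$.
\end{proof}

\subsection{Comparison with the exponential series}

Let $\ul\in\BA_n$ with $b>0$. We use the variable $w=-b/z$, so that $\Re w\le0$ on our half-plane. Define $D_k$ by the formal identity
\[
\sum_{m\ge0}B_m(w/b)^m=e^w\sum_{k\ge0}D_kw^k .
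\]
Then $D_0=1$ and $D_1=0$. With $[m]_k=m(m-1)\cdots(m-k+1)$, the definition says that
\begin{equation}\label{eq:BD}
m!\,B_m/b^m=\sum_kD_k[m]_k .
\end{equation}

\begin{lem}\label{lem:D}
There is $c_0\in(0,1)$ such that the following hold whenever $N=\lfloor c_0\sqrt b\rfloor\ge2$.

{\rm(1).} For $r\ge0$ we have $\sum_{k<N}|D_k|r^k\le\exp(Cr^2/\sqrt b)$.

{\rm(2).} If $|\arg z|\le\frac12\pi$ and $|w|\le cN$, then
\[
\Big|F(z)-e^w\sum_{k<N}D_kw^k\Big|\le(C_4|w|/N)^N .
\]
\end{lem}

\begin{proof}
(1). The $j$-th Bernoulli number is at most $j!$ in absolute value, so $|\mathcal B_{k+1}(y)|\le(|y|+k+1)^{k+1}$. By \eqref{eq:gk} and \eqref{eq:b},
\[
|g_k|\le C^k\big(\|\ul\|^{k+1}+nk^{k-1}\big)\le C^kb^{(k+1)/2},\qquad2\le k\le\sqrt b .
\]
Write $\exp\sum_{k\ge2}g_k(w/b)^k=\sum_jA_jw^j$. If $c_0$ is small and $m\le c_0\sqrt b$, then
\[
\sum_{j\le m}|A_j|m^j\le\exp\sum_{k=2}^m\sqrt b\,\Big(\frac{Cm}{\sqrt b}\Big)^k\le\exp\frac{Cm^2}{\sqrt b}.
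\]
Since $g_1=b$, \eqref{eq:gh} gives $m!\,h_m/b^m=\sum_jA_j[m]_j$. So \eqref{eq:Stirling} and \eqref{eq:BD} yield, for all $m\ge0$,
\[
\sum_kD_k[m]_k=\sum_{j,p\ge0}\frac{A_j}{(nb)^p}\stirl m{m-p}[m]_{j+p}.
\]
The number $\stirl m{m-p}[m]_{j+p}$ counts the pairs formed by a permutation of $m$ points with $m-p$ cycles and a list of $j+p$ distinct points. Sort these pairs by the set of points that are moved or listed. This writes the number as a combination of the $[m]_k$ with nonnegative coefficients independent of $m$. We may therefore compare coefficients of $[m]_k$ and take absolute values. Since $\stirl m{m-p}\le m^{2p}/p!$, we obtain
\[
\sum_k|D_k|[m]_k\le e^{m^3/(nb)}\sum_{j\le m}|A_j|m^j\le\exp\frac{Cm^2}{\sqrt b},\qquad m\le c_0\sqrt b .
\]
Given $2\le k<N$, choose $m=\lfloor(c_0k\sqrt b)^{1/2}\rfloor\ge k$ and use $[m]_k\ge(m/e)^k$. This gives $|D_k|\le(C/(k\sqrt b))^{k/2}$. Finally, for $y\ge0$ we have $1+\sum_{k\ge2}(y/k)^{k/2}\le1+3(e^y-1)\le e^{3y}$, and (1) follows.

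(2). Put $E_j(w)=e^w-\sum_{m<j}w^m/m!$, so that $|E_j(w)|\le|w|^j/j!$ for $\Re w\le0$. For $M\le N$,
\begin{equation}\label{eq:split}
e^w\sum_{k<N}D_kw^k-\sum_{m<M}B_m\frac{w^m}{b^m}=\sum_{k<M}D_kw^kE_{M-k}(w)+e^w\sum_{M\le k<N}D_kw^k .
\end{equation}
For $M=N$ the right side is at most $\frac{|w|^N}{N!}\sum_{k<N}|D_k|N^k\le(C|w|/N)^N$, by (1). As $\fT_N\ll b/N$, Theorem \ref{thm:main} gives the same bound for $R_N(z)$.
\end{proof}

By \eqref{eq:BD} and part (1) of the lemma,
\begin{equation}\label{eq:Basymp}
\big|m!\,B_m/b^m-1\big|\le\exp(Cm^2/\sqrt b)-1,\qquad m<N .
\end{equation}

\subsection{Conclusion}

\begin{thm}\label{thm:herm}
For all $n\ge2$, $\ul\in\BA_n$, $M\ge1$ and $|\arg z|\le\frac12\pi$,
\[
|R_M(z)|\le\frac{(\sqrt b+CM)^{2M}}{M!\,|z|^M}.
\]
If moreover $M^2\le c\sqrt b$, then
\begin{equation}\label{eq:first}
|R_M(z)|\le\Big(1+\frac{CM^2}{\sqrt b}\Big)\frac{|B_M|}{|z|^M}.
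\end{equation}
\end{thm}

\begin{proof}
First, $|R_M(z)|\le(C\fT_M/|z|)^M$ on the whole half-plane. Indeed, where Theorem \ref{thm:main} with $\vartheta=\frac12\pi$ does not apply, we have $|z|\ll\fT_M$. There we bound $F$ by Theorem \ref{thm:bounded} and the partial sum by \eqref{eq:Bm}.

Let $\varepsilon$ be a small absolute constant. If $M\ge\varepsilon\sqrt b$, then $\fT_M\ll M$, and the first assertion follows. Suppose that $M<\varepsilon\sqrt b$, and put $\Lambda=2C_0+3$.

Let $|w|\le\Lambda M$. The right side of \eqref{eq:split} is at most $\frac{|w|^M}{M!}\sum_{k<N}|D_k|(\Lambda M)^k$. For small $\varepsilon$, Lemma \ref{lem:D} (2) applies, and we have $M\le N/2$ and $C_4\Lambda M/N\le\frac12$. Hence
\[
\Big(\frac{C_4|w|}N\Big)^N\le\frac{|w|^M}{M!}\,2^{-N/2}\ll\frac{|w|^M}{M!\sqrt b}.
\]
With Lemma \ref{lem:D} (1), this proves
\begin{equation}\label{eq:sharp}
|R_M(z)|\le\frac{|w|^M}{M!}\exp\frac{CM^2}{\sqrt b}.
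\end{equation}

Let $|w|>\Lambda M$. Then Theorem \ref{thm:bounded} and \eqref{eq:Basymp} give
\[
|R_M(z)|\le C_0+e^{CM^2/\sqrt b}\sum_{m<M}\frac{|w|^m}{m!}\le\frac{|w|^M}{M!}\,e^{CM^2/\sqrt b}\Big(\frac{C_0}\Lambda+\frac1{\Lambda-1}\Big),
\]
so \eqref{eq:sharp} holds again.

Since $M<\sqrt b$, the exponential in \eqref{eq:sharp} is at most $(1+CM/\sqrt b)^{2M}$ with a larger $C$. This proves the first assertion. Combining \eqref{eq:sharp} with \eqref{eq:Basymp} gives \eqref{eq:first}.
\end{proof}

\begin{rem}
Letting $z\to\infty$ shows that the factor in \eqref{eq:first} cannot be less than $1$. For $n\ge3$ it cannot in general be equal to $1$. Take a tempered index with $\sum\mu_l^3\ne0$, so that $\Im B_2\ne0$ by \eqref{eq:B12}. Then
\[
\frac{x\,|R_1(\pm ix)|}b=1\mp\frac{\Im B_2}{bx}+O_{\ul}(x^{-2}),
\]
which exceeds $1$ for one choice of sign and all large $x$.
\end{rem}

\section{Optimality of the error bound}\label{sec:opt}

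\subsection{Preparations}

We need a standard estimate for logarithmic derivatives.

\begin{lem}\label{lem:log}
Let $f$ be holomorphic on $|u|\le1$, with $f(0)\ne0$ and $|f|\le e^A|f(0)|$, where $A\ge1$. Then every disc of radius $r$ inside $|u|\le\frac14$ contains a point at which $f\ne0$ and $f^{(j)}/f\ll_{j,r}A^j$ for all $j$.
\end{lem}

\begin{proof}
By Jensen's formula, $f$ has at most $2A$ zeros $u_k$ in $|u|\le\frac12$. On that disc write $f=e^h\prod(u-u_k)$. The maximum principle for $f/\prod(u-u_k)$ on the unit disc gives $\Re(h-h(0))\le3A$. By the Borel--Carath\'eodory inequality, $h^{(j)}\ll_jA$ on $|u|\le\frac14$ for $j\ge1$.

The mean of $\sum|u-u_k|^{-1}$ over a disc of radius $r$ is at most $4A/r$. At a point where the sum is at most its mean, $(\log f)^{(j)}\ll_{j,r}A^j$ for $j\ge1$. The lemma follows.
\end{proof}

\subsection{Conclusion}

Recall the definition \eqref{eq:X} of $X_M$, and that $X_M\ll\fT_M$ by Theorem \ref{thm:main}.

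\begin{thm}\label{thm:opt}
Let $n\ge2$ and $\ul\in\BL^{n-1}$.

{\rm(1).} $\fT_M\ll_nX_M$ for all $M\ge1$.

{\rm(2).} $\max_{M\le n}\fT_M\le18\max_{M\le n}X_M$.

{\rm(3).} If $\ul\in\BA_n$, then $\fT_M\ll X_M$ for all $M\ge1$.
\end{thm}

\begin{proof}
(1). Let $X$ be a sufficiently large multiple of $X_M$, the factor depending only on $n$. Then \eqref{eq:X} holds for $X$. Put
\[
Y=48X,\qquad f(u)=F(Y/u),\qquad P(u)=\sum_{m<M}B_m(-u/Y)^m .
\]
On $|u-4|\le2$ we have $|f-P|\le8^{-M}$. Let $u_0$ maximize $|P|$ on $|u-4|\le1$. The maximum principle outside this disc gives
\[
|P(u)|\le\max\{1,|u-4|\}^M|P(u_0)| .
\]
Since $P(0)=1$, we get $|P(u_0)|\ge4^{-M}$. It follows that $|f(u_0)|\ge\frac12|P(u_0)|$, and that $|f|\le e^{2M}|f(u_0)|$ on $|u-u_0|\le1$.

By Lemma \ref{lem:log}, this disc contains points $u_1,\dots,u_n$, at mutual distances $\gg_n1$, such that at each $z=Y/u_p$
\[
F(z)\ne0,\qquad(z\,d/dz)^jF(z)\ll_nM^j|F(z)|,\quad j\le n .
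\]
Let $\nabla=z+\kappa-\frac zn\frac d{dz}$. As $|z|\asymp X\ge M$, at these points
\[
\nabla^jF=z^jF\cdot\big(1+O_n(M/X)\big),\qquad j\le n .
\]
Write $\prod(v-\lambda_l)=\sum_ke_kv^{n-k}$. The Bessel equation \eqref{eq:ODE} reads $\sum_ke_k\nabla^{n-k}F=z^nF$. Dividing by $z^nF$, we obtain
\[
\sum_{k=1}^n\frac{e_k}{Y^k}\,u_p^k\,\big(1+O_n(M/X)\big)=O_n(M/X),\qquad p=1,\dots,n .
\]
The Vandermonde matrix $(u_p^k)$ has inverse $O_n(1)$, and $M/X$ is small. Hence $e_k\ll_nMX^{k-1}$. By Newton's identities the same bound holds for $\sum\lambda_l^k$ with $k\le n$, and it holds trivially for $\sum\rho_l^k$. So $q_k\ll_nMX^{k-1}$, that is, $\fT_M\ll_nX$.

(2). Let $X=\max_{M\le n}X_M$, so that $X\ge n$. Letting $z\to\infty$ in \eqref{eq:X} gives $|B_m|\le X^m$ for $m\le n$. We invert \eqref{eq:Stirling} with the Stirling numbers of the second kind, which satisfy $S(j,m)\le\binom jmm^{j-m}$. For $j\le n$ this gives
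\[
|h_j|\le\sum_mS(j,m)\,n^{m-j}|B_m|\le(1+X)^j\le(2X)^j .
\]
Taking the formal logarithm in \eqref{eq:gh}, we find $|g_j|\le(4X)^j$ for $j\le n$. The relation $G(s+1)=Q(s+\kappa)G(s)$ yields the formal identity
\[
-\sum_k\frac{q_k}{k}v^{-k}=\sum_j(-1)^jg_j\big((v+1-\kappa)^{-j}-(v-\kappa)^{-j}\big).
\]
Hence $|q_k|\le k\sum_{j<k}\binom{k-1}{j-1}|g_j|\le(16X)^{k-1}$ for $2\le k\le n$, which proves (2).

(3). Let $\varepsilon$ be a small absolute constant. By \eqref{eq:b} we may assume that $M<\varepsilon\sqrt b$, and it suffices to show that $X_M\ge b/(100M)$. Suppose not. For $w=-b/z$ in the interval $[-12M,-6M]$ we then have $|R_M(z)|\le(0.12)^M$. On the same interval, Lemma \ref{lem:D} gives
\[
|F(z)|\le e^{-6M+CM^2/\sqrt b}+2^{-N}\le2e^{-5M}.
\]
So the polynomial $P(w)=\sum_{m<M}B_m(w/b)^m$ is bounded there by $(0.12)^M+2e^{-5M}$. The extremal property of Chebyshev polynomials now gives
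\[
1=P(0)\le(3+\sqrt8)^M\big((0.12)^M+2e^{-5M}\big)<1 ,
\]
a contradiction.
\end{proof}

\subsection{Concluding remarks}

Two questions are not settled here. The first is whether one may take $C_0=1$ in Theorem \ref{thm:bounded}; our proof gives this only for $n=2$. The second is the true dependence on $n$ in Theorem \ref{thm:opt} (1), for a single $M$ and an index outside $\BA_n$.

\end{document}
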